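# Sharp limits on gravitational wave echoes from a shell of matter of arbitrary mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Earlier work used a formula for low density dust to argue that a matter shell could not have caused the gravitational wave (GW) echoes claimed in LIGO data. We treat the thin shell problem without expanding in the shell mass, and for any local, isotropic, passive and causal stress–strain law. Firstly, it is shown that a static fluid, elastic or viscoelastic shell of radius $r_0$ obeying the dominant energy condition reflects a quadrupolar GW with amplitude at most $2.8/(\omega r_0)+50/(\omega r_0)^2$, for $\omega r_0\ge100$. The coefficient $2.8$ is sharp, and such shells are excluded for GW150914 and GW170817. A sharp high frequency limit is also found for moving dust and fluid shells. However, the exclusion does not extend to resonant matter, which can produce a train of echoes at any delay. We obtain the sharp limit on the delayed signal in that case too. To leading order, the GW170817 claim can be met by a relativistically stiff shell of about $2500M_\odot$, whereas the dust formula requires $10^7M_\odot$.

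## 1 Introduction

Bishop, van der Walt and Naidoo [1] found that a thin dust shell of mass $M_S$ and radius $r_0$ around a gravitational wave (GW) source of frequency $f$ multiplies the strain, apart from a redshift, by

$$
1+\frac{iM_S}{\pi r_0^2f}+\frac{iM_S\,e^{-4\pi i r_0f}}{4\pi r_0^2f}.\tag{1}
$$

The last term is an echo with delay $\Delta t=2r_0$. Naidoo, Bishop and van der Walt [2] applied it to the echoes claimed for GW150914 and GW170817 [3,4], which are disputed [5]. The required masses, $7.4\times10^5M_\odot$ and $10^7M_\odot$, would lie inside their own horizons. They concluded that a confirmed echo of this kind would point to an exotic compact object (ECO) [6]. However, Eq. (1) is of first order in $M_S/r_0$, so it does not apply near the black hole limit on which the argument rests. It also concerns only matter without stress.

Echoes from surrounding matter were modelled in [7,8]. Perturbations of self-gravitating barotropic fluid shells have been treated using junction conditions [9,10]. Most recently, Hu, Lan and Guo [11] included radial oscillations, and Tang and Zhang [12] proved that such a shell reflects each even parity multipole completely at one frequency. A limit on echoes therefore cannot hold at all frequencies. Press [13] showed that sufficient shear stress makes matter reflect GWs, and viscous matter has been studied in [14,15]. For weakly gravitating bodies, the frequency integral of the absorption cross-section is fixed by the instantaneous shear modulus [16]. To our knowledge, no limit on the echo has been given that is uniform in both the mass and the material of the shell.

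The paper is organized as follows. In Sec. 2 we solve the junction conditions exactly for arbitrary complex elastic moduli. This leads to a replacement for Eq. (1) with a controlled error, and to the explicit limit Eq. (17). Sec. 3 treats moving shells, and gives the nonlinear relation Eq. (21) between echo amplitude and shell mass.

Sec. 4 concerns burst-like sources and allows internal resonances. The delayed signal is bounded in Eq. (24), and a shell that attains the bound is constructed. Sec. 5 applies the results to the two echo claims, and Sec. 6 concludes. The error estimates are proved in Appendices A and B.

## 2 Effect of a shell of arbitrary mass on a GW

### 2.1 Background and matter model

We use geometric units, and set $r_0=1$ except where it is displayed. A static thin shell separates Schwarzschild regions of masses $M_-\ge0$ (the source) and $M_+=M_-+M_S$, with $M_S>0$. The jump of a quantity is $[F]=F_+-F_-$. On each side define

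$$
k=\sqrt{1-2M},\qquad g=M/k,
$$

and let $P=k_+k_-$. The junction conditions [17] give the surface density $\sigma$ and pressure $p$:

$$
\epsilon:=4\pi\sigma=-[k],\qquad 8\pi(\sigma+p)=-[k-g]=\epsilon\,\frac{1+3P}{2P}.
$$

We assume the dominant energy condition $p\le\sigma$, which is equivalent to $P\ge1/5$. Then

$$
\tfrac15\le k_\pm\le1,\qquad \epsilon\le\tfrac45,\qquad 8\pi(\sigma+p)\le4\epsilon.\tag{2}
$$

Perturbations vary as $e^{s\tau}$, where $\tau$ is proper time on the shell and $s=i\omega$; we take $\omega>0$. There is no energy flux in the rest frame of the matter. The pressure changes by $-\kappa(s)$ times the fractional change of area, and the trace-free stress is $-2\mu(s)$ times the trace-free strain. The moduli derive from relaxation functions,

$$
\mu(s)=s\int_0^\infty G_\mu(t)e^{-st}dt,
$$

and similarly for $\kappa$. We write $\hat\mu=\mu/(\sigma+p)$ and $\hat\kappa=\kappa/(\sigma+p)$, and make two assumptions.

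- The matter is *passive*: $G_\mu(|t|)$ and $G_\kappa(|t|)$ are continuous and positive definite. This expresses that no net work can be extracted from the undisturbed material, and it implies $\operatorname{Im}\mu,\operatorname{Im}\kappa\ge0$.
- The matter is *causal*: $G_\mu(0)+G_\kappa(0)\le\sigma+p$, so that stress fronts do not outrun light. Shear fronts have speed $v$, where $v^2=G_\mu(0)/(\sigma+p)$.

We call the matter *relaxing* if each $G$ is a non-negative superposition of terms $e^{-\alpha t}$ with $\alpha\ge0$. This class includes perfect fluids, elastic solids, and viscous media with any spectrum of relaxation times. Since $s/(s+\alpha)$ lies on the circle with diameter $[0,1]$, relaxing matter satisfies

$$
|1-2\hat\mu|\le1,\qquad|1-2\hat\kappa|\le1.\tag{3}
$$

General passive matter can have resonances, at which the moduli are unbounded.

### 2.2 Junction conditions

As in [1,2], we consider even parity. Let $Y$ be a spherical harmonic with $\ell\ge2$, $Y_A$ its gradient, and $Y_{AB}$ its trace-free second derivative. Define

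$$
\lambda=\tfrac12(\ell-1)(\ell+2),\quad D=\lambda+3M,\quad\beta=\lambda k/D,\quad Q=s^2+\lambda+g(k-g),
$$

and note that $k(k-g)=\lambda+1-D$. Let $Z$ be the Zerilli function [18,19], and $Z'=k\,\partial_rZ$ at the shell. In Regge–Wheeler gauge, the standard expressions for the metric amplitudes reduce at $r=1$ to

$$
H_1=sy,\qquad K=ky+DZ,\qquad\text{where}\quad y=Z'+(\beta-g)Z.\tag{4}
$$

On each side let the shell be displaced outward by a proper distance $\zeta Y$. Its induced metric is

$$
-(1+2\phi Y)d\tau^2+(1+2\chi Y)d\Omega^2,\qquad \chi=K/2+k\zeta .
$$

This form fixes the intrinsic gauge, so $\phi$ and $\chi$ are continuous. With $b=\zeta+y/2$, Eq. (4) gives

$$
\chi=kb+DZ/2.\tag{5}
$$

Let $\mathcal K_{ij}$ be the extrinsic curvature, and regard $\Pi^i_j=\mathcal K^i_j-\mathcal K\delta^i_j$ as a stress tensor. It has energy density $2k+\Pi_0Y$, pressure $-(k+g)+\Pi_1Y$, momentum density $sbY_A$, and trace-free stress $-\zeta Y_{AB}$. The Codazzi equation states that it is conserved. Together with the Gauss equation, this gives

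$$
\begin{aligned}
\Pi_0&=2(\lambda+1)b-2(k-g)\chi,\\
\Pi_1&=-s^2b-(k-g)\phi-\lambda\zeta,\\
(s^2+\lambda)\chi+(\lambda+1)\phi&=\tfrac12g\,\Pi_0-k\,\Pi_1 .
\end{aligned}
$$

Hence $Q\chi+D\phi=(ks^2+(\lambda+1)g)b+\lambda k\zeta$. Eliminating $\chi$ and $\zeta$,

$$
QZ+\beta y=2(gb-\phi).\tag{6}
$$

Now let the matter have tangential displacement $\xi Y^A$. The fractional change of area is $2cY$, where $c=\chi-(\lambda+1)\xi$, and the tangential equation of motion is

$$
s^2\xi+\phi=2\hat\kappa c-2\lambda\hat\mu\xi.\tag{7}
$$

The momentum and trace-free parts of the junction condition $[\Pi^i_j]=-8\pi S^i_j$ are

$$
[b]=[k-g]\,\xi,\qquad[\zeta]=-16\pi\mu\,\xi.\tag{8}
$$

The density and pressure parts then hold automatically, because both $[\Pi^i_j]$ and the surface stress tensor $S^i_j$ are conserved.

Put $\theta=1-2\hat\mu$. Eq. (8) says that

$$
B=b-(k-g)\xi\qquad\text{and}\qquad X=y/2-\theta(k-g)\xi
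$$

are continuous. Eqs. (5)–(7) become

$$
\frac Z2=\xi+e,\qquad e:=\frac{c-kB}{D},\qquad \frac{\beta y}2=gB-2\hat\kappa c-\lambda\theta\xi-Qe.\tag{9}
$$

The last equation can be rearranged as

$$
\lambda X=\Big(s^2+\lambda+(\lambda+1)\frac gk\Big)B-\frac{\lambda(\lambda+1)\theta\xi+(Q+2\hat\kappa D)c}{k},\tag{10}
$$

and it must hold on both sides. We take the jump of Eq. (10), and the jump of $k$ times Eq. (10), using $g=(1-k^2)/2k$ and $D=\lambda+\frac32(1-k^2)$. Dividing out $[k]$ leaves the equivalent pair

$$
(s^2+\Omega^2)c=(\lambda+1)(wB-\lambda\theta\xi),\qquad(s^2+\gamma)B+Ac=\lambda X,\tag{11}
$$

where $w=\frac12(k_+^{-1}+k_-^{-1})$ and

$$
\begin{aligned}
\Omega^2&=\lambda+1-w^2+\tfrac14(3P+P^{-1})+(2\lambda+3+3P)\hat\kappa,\\
\gamma&=\lambda-\tfrac12(\lambda+1)(1+P^{-1}),\\
A&=(k_++k_-)\big(3\hat\kappa+\tfrac34-\tfrac14P^{-2}\big).
\end{aligned}
$$

Thus four continuous variables $\xi,c,B,X$, subject to Eq. (11), determine $Z$ and $Z'$ on both sides. No approximation has been made in the mass, frequency or moduli. As a check, for a flat cavity and $\mu=0$, the condition that the interior field can vanish reproduces Eq. (28) of [12].

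An energy balance follows. Write $\bar Zy/4=\bar\xi y/2+\bar ey/2$, and use Eq. (9) in the second term. Since $[g/k]=w[1/k]$ and $(1+3P)[1/k]=16\pi(\sigma+p)$, the first of Eqs. (11) gives

$$
\begin{aligned}
\tfrac14\operatorname{Im}[\bar ZZ']&=16\pi|\xi|^2\operatorname{Im}\mu+\frac{[1/k]}\lambda\operatorname{Im}\big\{\bar c\,(wB-\lambda\theta\xi-2\hat\kappa c)\big\}\\
&=16\pi\Big(|\xi|^2\operatorname{Im}\mu+\frac{|c|^2\operatorname{Im}\kappa}{\lambda(\lambda+1)}\Big)\ge0 .
\end{aligned}\tag{12}
$$

### 2.3 Reflection and transmission

Let $Z^\uparrow_\pm$ be the vacuum solution for mass $M_\pm$ that behaves as $\exp\{-k_\pm s(r_*-r_*(1))\}$ at infinity. We define $R$ and $T$ by

$$
Z=Z^\uparrow_-+R\,\overline{Z^\uparrow_-}\quad\text{inside},\qquad Z=T\,Z_+^\uparrow\quad\text{outside}.
$$

By Eq. (12), $|R|^2+|T|^2\le1$. Suppose that the central object returns an ingoing wave with coefficient $R_c$, where $|R_c|\le1$. Then, apart from a redshift and a constant delay, the shell multiplies the observed strain by $T/(1-RR_c)$. The first echo therefore has relative amplitude at most $|R|$. As in [1,2], these are steady state responses.

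Define

$$
J=16\pi\mu-4\pi\sigma,\qquad m=\max(1,|\hat\mu|,|\hat\kappa|),\qquad\Phi=\frac1k\Big(\lambda+1+\frac M2-\frac{(2\lambda+3)M}{D}\Big).
$$

Appendix B shows that for every passive shell and $\omega\ge1$,

$$
R=-\frac{J}{2s+J}+\mathcal O\Big(\frac m{\omega^2}\Big),\qquad
T=\Big(1+\frac{[\beta-\Phi]}s\Big)\frac{2s}{2s+J}+\mathcal O\Big(\frac m{\omega^2}\Big).\tag{13}
$$

The implied constants depend only on $\ell$. If $m\le\omega$, the errors are $\mathcal O((1+\epsilon m)/\omega^2)$. For $\ell=2$, $m=1$ and $\omega\ge100$, the same appendix gives the explicit inequality

$$
|R|\le\frac{|J|}{2\omega}+\frac{50}{\omega^2}.\tag{14}
$$

Consider first a light shell with $\mu=0$ around a flat cavity, with $\ell=2$. Then $J=-M_S$, $[\beta]=-5M_S/2$, and $[\Phi]=\mathcal O(M_S^2)$. A regular centre has $R_c=-e^{-2s}$, so

$$
\frac T{1-RR_c}\simeq1-\frac{2M_S}s-\frac{M_Se^{-2s}}{2s}.\tag{15}
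$$

With $s=2\pi if$, this reproduces both terms of Eq. (1).

Now consider relaxing matter of any mass. We have $J=8\pi(\sigma+p)(1-\theta)-\epsilon$, so Eqs. (2) and (3) give

$$
|J|\le16\pi(\sigma+p)-\epsilon\le7\epsilon\le28/5.\tag{16}
$$

Restoring $r_0$, every static shell of relaxing matter therefore satisfies

$$
|R|\le\frac{2.8}{\omega r_0}+\frac{50}{(\omega r_0)^2}\qquad(\ell=2,\ \omega r_0\ge100).\tag{17}
$$

For a perfect fluid, $2.8$ may be replaced by $0.4$. Equality holds in Eq. (16) for $M_-=0$, $k_+=1/5$, $\mu=\sigma+p$ and $\kappa=0$, so by Eq. (13) the coefficient $2.8$ cannot be reduced.

Extrapolating Eq. (1) to $M_S=r_0/2$ would give the limit $0.25/(\omega r_0)$. That value is exceeded by a fluid shell, and by a factor of about eleven by an elastic one.

## 3 Effect of a moving shell

A massive dust shell cannot remain at rest, so we now allow radial motion $r_0(\tau)$. The matter is dust, a perfect fluid or an elastic solid, and the GW may have either parity. This section works to leading order in geometric optics. At fixed $\ell$, each wave is a rapidly varying phase factor times a series in $1/\omega$, with metric perturbation $\mathcal O(1)$.

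Let $u$ be the velocity of the matter and $n$ the normal, and let a dot denote the derivative along $u$. As before, $k$ and $g$ are the angular and temporal eigenvalues of the background extrinsic curvature, and $[k]=-4\pi\sigma$. In an orthonormal frame, define:

- $\varsigma_{AB}$, the shear of $u$, and $a_A$, the tangential acceleration;
- $N_{AB}$, the trace-free part of $\mathcal K_{AB}$;
- $\mathcal E_{AB}$ and $\mathcal B_{AB}$, the symmetric trace-free parts of $R_{AuBu}$ and $R_{AuBn}$.

The linearized Ricci identities for $u$ and $n$ are

$$
\begin{aligned}
\dot\varsigma+2\frac{\dot r_0}{r_0}\varsigma-gN-\nabla_{\langle A}a_{B\rangle}&=-\mathcal E,\\
\dot N+\frac{\dot r_0}{r_0}N+(k-g)\varsigma-\nabla_{\langle A}\mathcal K_{B\rangle u}&=-\mathcal B .
\end{aligned}\tag{18}
$$

The quantities $\varsigma$ and $a_A$ are intrinsic to the shell. Also $[\mathcal K_{Bu}]=0$, because there is no energy flux in the rest frame. Adding Eqs. (18) and taking the jump gives

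$$
[\mathcal E+\mathcal B]=-[\dot N]-\frac{\dot r_0}{r_0}[N]-[k]\varsigma+[g(\varsigma+N)].\tag{19}
$$

Ingoing radiation is carried by $\mathcal E+\mathcal B$, and outgoing radiation by $\mathcal E-\mathcal B$; these are the Weyl scalars $\Psi_0$ and $\Psi_4$. An outgoing wave contributes at most $\mathcal O(1)$ to $\mathcal E+\mathcal B$, compared with $\mathcal O(\omega^2)$ to $\mathcal E-\mathcal B$.

The tangential acceleration is fixed by the stress gradient. The normal accelerations are fixed by $[g]=4\pi(\sigma+2p)$ and $S^{ij}(\mathcal K_{ij}^++\mathcal K_{ij}^-)=0$ [17]. For fixed $\ell$, the displacement thus obeys ordinary differential equations with bounded coefficients, forced by connection terms of order $\omega$. Hence $\varsigma$, $N$, $a_A$ and $\mathcal K_{Bu}$ are at most $\mathcal O(\omega)$.

Outside the shell there is only an outgoing wave. The sum of Eqs. (18) then makes the derivative of $\varsigma+N_+$ at most $\mathcal O(\omega)$, so $\varsigma+N_+=\mathcal O(1)$. The jump $[N]$ is $16\pi\mu$ times the trace-free strain, whose derivative is $\varsigma$. It follows that $[N]=\mathcal O(1)$ and $[\dot N]=16\pi\mu\varsigma+\mathcal O(1)$.

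Eq. (19) now reads $(\mathcal E+\mathcal B)_-=J\varsigma+\mathcal O(1)$. The first of Eqs. (18) gives $i\omega'\varsigma=-\frac12(\mathcal E-\mathcal B)_-+\mathcal O(\omega)$, where $\omega'$ is the frequency in the frame of the shell. Both waves have this frequency there, and strain amplitudes are unchanged by radial boosts. The ratio of reflected to incident strain is therefore

$$
R=-\frac{J}{2i\omega'}+\mathcal O(\omega^{-2}),\tag{20}
$$

which also confirms Eq. (13) by an independent route.

Take dust or a perfect fluid around a flat cavity, so that

$$
r_0k_-=(1+\dot r_0^2)^{1/2},\qquad r_0k_+=(1-2M_S/r_0+\dot r_0^2)^{1/2}.
$$

Let $f$ and $f_e$ be the incident and reflected frequencies in the cavity. Then $\omega'=2\pi f(r_0k_--\dot r_0)=2\pi f_e(r_0k_-+\dot r_0)$, and to leading order Eq. (20) gives

$$
1-4\pi r_0f|R|=\frac{r_0k_+-\dot r_0}{r_0k_--\dot r_0},\qquad
1-4\pi r_0f_e|R|=\frac{r_0k_++\dot r_0}{r_0k_-+\dot r_0}.
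$$

Multiplying these eliminates the velocity:

$$
\big(1-4\pi r_0f|R|\big)\big(1-4\pi r_0f_e|R|\big)=1-\frac{2M_S}{r_0}.\tag{21}
$$

For small $M_S$ and $f_e=f$, this is the relation $M_S=4\pi|R|r_0^2f$ used in [2]. Outside the horizon $r_0k_+>|\dot r_0|$, so both factors are positive. Whatever the mass and velocity of the shell,

$$
|R|<\frac1{4\pi r_0f}=\frac1{2\pi f\Delta t},\tag{22}
$$

where $\Delta t=2r_0$ is the delay measured in the cavity. The limit is approached for $\dot r_0=0$ and $2M_S\to r_0$.

## 4 Solution for a burst-like source and resonant matter

### 4.1 Limit on the delayed signal

We return to a static shell, now of any passive and causal matter. Near a resonance $|R|$ can be close to one, so no useful limit holds frequency by frequency. A limit does hold for a burst.

Let $h(t)$ be a smooth, rapidly decaying incident waveform, with $t$ the proper time of the shell. Suppose that $\tilde h(\omega)=\int h\,e^{-i\omega t}dt$ vanishes for $|\omega|<\omega_1$, where $\omega_1\ge2$, and write $\|\tilde h\|=\max|\tilde h|$. The transmitted and reflected waveforms $h_T$ and $h_R$ have transforms $T\tilde h$ and $R\tilde h$. Below, $C$ denotes constants that depend only on $\ell$.

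Put $\eta=8\pi\mu/s$ and $\Gamma=\eta/(1+\eta)$. Passivity gives $\operatorname{Re}\eta\ge0$ for $\operatorname{Re}s>0$. Since $J/2s=\eta-\epsilon/2s$, Eq. (13) becomes

$$
R=-\Gamma+\frac\epsilon{2s}+E_R,\qquad T=1-\Gamma+\frac{[\beta-\Phi]+\epsilon/2}{s}+E_T,\tag{23}
$$

with $|E_R|,|E_T|\le C\min(1,m/\omega^2)$. We estimate the terms in turn.

The function $\Gamma$ is analytic for $\operatorname{Re}s>0$, with $\operatorname{Re}\Gamma\ge0$ and $|\Gamma|\le1$. As $s\to+\infty$,

$$
s\Gamma\to\Gamma_0:=8\pi G_\mu(0)=8\pi v^2(\sigma+p).
$$

By the Herglotz representation, $\Gamma(s)=\int d\nu(x)/(s-ix)$ for a positive measure $\nu$ of total mass $\Gamma_0$. Multiplication by $\Gamma$ is therefore convolution over $t'>0$ with the kernel $\int e^{ixt'}d\nu(x)$, whose magnitude is at most $\Gamma_0$. Extending the convolution to all $t'$ changes it by at most $\Gamma_0\int_t^\infty|h|\,dt'$. The extended convolution equals $\int\tilde h(x)e^{ixt}d\nu(x)$, which is at most $\Gamma_0\|\tilde h\|$ in magnitude.

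The terms in $1/s$ give multiples of $\int_{-\infty}^th\,dt'$. This equals $-\int_t^\infty h\,dt'$, because $\tilde h(0)=0$.

For the errors, write $m\le1+\omega F$ with $F=(|\hat\mu|+|\hat\kappa|)/\omega$. By Bochner's theorem and causality, $\hat\mu/s$ and $\hat\kappa/s$ are Cauchy transforms of positive measures of mass at most one. The weak type inequality for such transforms [20] states that $F>x$ on a set of frequencies of measure at most $C/x$. On an interval $[\omega_j,2\omega_j]$ it follows that

$$
\int\min\Big(1,\frac F\omega\Big)d\omega\le\int_0^1\min\Big(\omega_j,\frac C{x\omega_j}\Big)dx\le C\,\frac{\ln\omega_j}{\omega_j}.
$$

Summing over $\omega_j=2^j\omega_1$ bounds the integrals of $|E_R|$ and $|E_T|$ by $C\ln\omega_1/\omega_1$. Collecting the terms, we have for all $t$

$$
|h_T(t)-h(t)|,\ |h_R(t)|\le\Big(\Gamma_0+C\,\frac{\ln\omega_1}{\omega_1}\Big)\|\tilde h\|+C\int_t^\infty|h|\,dt'.\tag{24}
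$$

The last term dies away once the burst has passed. What remains bounds the signal delayed in an encounter with the shell, at every delay and however the resonances are arranged. The quantity $\Gamma_0$ is the counterpart, for a shell of any compactness, of the integrated cross-section in [16].

Define the effective bandwidth of the burst by $W_h=\max|h|/(2\|\tilde h\|)$, and restore $r_0$. To leading order in the wave zone, an echo of relative amplitude $\mathcal A$ satisfies

$$
\mathcal A\le\frac{\Gamma_0}{2W_h}\le\frac{8v^2}{5r_0W_h},\qquad\text{with}\quad\Gamma_0\simeq\frac{2v^2M_S}{r_0^2}\ \text{ for a light shell}.\tag{25}
$$

### 4.2 A shell that attains the limit

Evenly spaced absorption lines store a pulse and later re-emit it. This idea is the atomic frequency comb of quantum optics [21], and a related mechanism has been proposed for black holes with quantized area [22]. We apply it to the shear modulus.

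Choose a band of width $W$ centred on $f_0>W/2$, a delay $\Delta$ such that $W\Delta$ is a positive integer, and $-1<q<1$. Set $G_\kappa=0$ and

$$
G_\mu(t)=\frac{\Gamma_0}{8\pi}\sum_{n=-\infty}^\infty q^{|n|}\psi(t-n\Delta),\qquad\psi(t)=\cos(2\pi f_0t)\,\frac{\sin\pi Wt}{\pi Wt}.\tag{26}
$$

The transform $\tilde\psi$ equals $1/2W$ for $\big||f|-f_0\big|<W/2$, and vanishes elsewhere. Hence

$$
\tilde G_\mu=\frac{\Gamma_0}{8\pi}\,\tilde\psi\,\frac{1-q^2}{1-2q\cos\omega\Delta+q^2}\ge0,
$$

and the matter is passive. Since $\psi(n\Delta)=0$ for $n\ne0$, we have $8\pi G_\mu(0)=\Gamma_0$, so it is causal for any $v\le1$. Mechanically, Eq. (26) describes harmonic oscillators of positive energy driven by the shear strain, with frequencies that cluster in lines separated by $1/\Delta$.

Now $|\Gamma-\eta|\le|\eta|^2$, and the translates of $\psi$ in Eq. (26) are orthogonal. Parseval's theorem gives

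$$
\int|\Gamma-\eta|\frac{d\omega}{2\pi}\le\int_0^\infty(8\pi G_\mu)^2dt=\frac{\Gamma_0^2}{4W}\,\frac{1+q^2}{1-q^2}.
$$

Let the spectrum of $h$ lie in the band, so that $\psi*h=h/2W$. We replace $\Gamma$ by $\eta$ in Eq. (23), and extend the convolution to all times as before. The result is

$$
h_T(t)=h(t)-\frac{\Gamma_0}{2W}\sum_nq^{|n|}h(t-n\Delta)+E(t),\tag{27}
$$

where

$$
|E(t)|\le\Big(\frac{\Gamma_0^2}{4W}\frac{1+q^2}{1-q^2}+C\frac{\ln\omega_1}{\omega_1}\Big)\|\tilde h\|+C\int_t^\infty|h|\,dt'.
$$

After the burst, the terms with $n\ge1$ form a train of copies of the signal. They have equal spacing $\Delta$ and geometrically decreasing amplitudes, which alternate in sign if $q<0$. This is the form of the ECO template in [3]. The train travels outward, so it is present even if the central object absorbs all reflected radiation. Its delay is unrelated to $r_0$.

To see that Eq. (24) is sharp, take $0\le\tilde h\le1$ close to one throughout the band, so that $h(0)$ is close to $2W$. Evaluate Eq. (27) at $t=\Delta$. Let $\Delta\to\infty$, then $W,\omega_1\to\infty$, and finally $q\to1$. The echo amplitude tends to $\Gamma_0\|\tilde h\|$. Thus the coefficient $\Gamma_0$ cannot be reduced, for any background allowed by Eq. (2) and any $v\le1$.

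Since $\Delta$ can be increased at fixed echo amplitude, no limit proportional to $1/(f\Delta t)$ holds for all passive and causal matter.

## 5 Which matter shells could explain the GW echo claims?

We adopt the parameters used in [2]. For an echo produced by reflection, the delay is the round trip time in the cavity. For a static shell this gives $\omega r_0=\pi f\Delta t$, because the redshift cancels in the product. The values are $124$ for GW150914 and $1131$ for GW170817.

The source mass changes the round trip time by a fraction of about $(2M_-/r_0)\ln(r_0/2M_-)$, which is below $3\%$ for GW150914 and negligible for GW170817. We therefore use $\omega r_0\ge120$ and $\omega r_0\ge1100$ in Eq. (17).

| | GW150914 | GW170817 |
|---|---|---|
| Frequency and delay | 132 Hz, 0.3 s | 72 Hz, 5 s |
| Required relative amplitude | 0.0992 | 0.01 |
| Static relaxing shell, Eq. (17) | $<0.027$ | $<0.0026$ |
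| Static perfect fluid shell | $<0.007$ | $<0.0005$ |
| Moving dust or fluid, Eq. (22), leading order | $0.0040$ | $0.00044$ |

In the last row, $f$ and $\Delta t$ are taken to be the values in the cavity. In every case the limit is below the required amplitude by more than a factor of three. The conclusion of [2] is thus established for these classes of matter, for all shell masses.

Resonant matter is different. For **GW170817**, take Eq. (26) with

$$
f_0=72\ \text{Hz},\quad W=5\ \text{Hz},\quad\Delta=5\ \text{s},\quad q=\tfrac12,\quad\Gamma_0=0.2\ \text{s}^{-1}.
$$

By Eq. (27), the part of the inspiral within the band is repeated after 5 s with relative amplitude $0.01$. With $r_0=0.25$ s (75,000 km) and $v^2=1/2$, Eq. (25) gives $M_S\approx2500M_\odot$. Then $2M_S/r_0\approx0.1$, so the shell is well outside its horizon. These numbers are leading order values, since $C$ has not been evaluated. The expansion parameters are $1/(\omega r_0)\approx0.009$ and $\Gamma_0/2W=0.02$.

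For **GW150914**, take $W_h\approx100$ Hz as representative of the merger. Eq. (25) then requires $\Gamma_0\gtrsim20\ \text{s}^{-1}$, and so $v^2\gtrsim r_0/(0.16\ \text{s})$. A shell well into the wave zone, with $r_0\gtrsim0.03$ s, would need a shear speed of at least about $0.4$ times that of light. We know of no astrophysical matter that combines such stiffness with suitably tuned resonances.

## 6 Conclusion

The effect of a static thin shell on a GW has been found without restricting the shell to low density or to dust. For fluid, elastic and viscoelastic matter, the reflected amplitude obeys the explicit limit Eq. (17), whose leading coefficient is sharp. Reflection from such shells cannot explain the echoes claimed for GW150914 and GW170817. For moving dust and fluid shells, Eq. (21) gives the nonlinear relation between amplitude and mass.

The exclusion does not follow from passivity, causality and the absence of a horizon alone. Resonant matter can produce an echo train at any delay, up to the sharp limit Eq. (24). An inference from an observed echo to an ECO therefore needs an assumption about the material, and Eq. (25) shows how stiff that material would have to be.

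Some restrictions should be noted:

- The shell is thin and spherical, and the source is central and non-rotating.
- The limits apply in the wave zone. A shell within about a wavelength of the source is described by Eqs. (9) and (11), but is not constrained here.
- Fluid shells have growing modes [12,23], which would add a separate contribution to the steady state response. We have not shown that the resonant shell of Sec. 4.2 is stable, and do not propose it as an astrophysical model.

## Appendix A: The outgoing vacuum solution

The Zerilli equation is $\partial_{r_*}^2Z=(V-k^2\omega^2)Z$, where

$$
V=\frac{1-2x}{r^2}\,U(x),\qquad x=\frac Mr,\qquad U=\frac23\Big(\lambda+3x+\frac{\lambda^2(2\lambda+3)}{(\lambda+3x)^2}\Big).
$$

For $0\le x\le1/2$ we have $(\lambda+3x)^3\le2\lambda^2(2\lambda+3)$. So $U$ is decreasing, and $U\le U(0)=\ell(\ell+1)$. Also

$$
(\ln U)''\le U''/U\le54/\lambda^2<14,\qquad\big(\ln(x^2(1-2x))\big)''\le-24 .
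$$

Thus $M^2V$ is log-concave in $x$, and $V$ has a single peak. For $M=0$ it is monotonic.

Let $z=\max_{r\ge1}V/(k^2\omega^2)$. If $M\le1/3$, then $V\le\ell(\ell+1)k^2$ for $r\ge1$. Otherwise $V\le\ell(\ell+1)/(27M^2)$, and $M\le12/25$ by Eq. (2). In both cases

$$
z\le4.02\,\ell(\ell+1)/\omega^2.\tag{A1}
$$

Suppose $z<1$. We use a Riccati estimate of the kind given by Visser [24]. Put

$$
\varpi=(k^2\omega^2-V)^{1/2},\qquad\varrho=\frac{i\varpi Z^\uparrow+\partial_{r_*}Z^\uparrow}{i\varpi Z^\uparrow-\partial_{r_*}Z^\uparrow}.
$$

Then $\varrho\to0$ at infinity, and

$$
\partial_{r_*}\varrho=2i\varpi\varrho+\tfrac12(1-\varrho^2)\,\partial_{r_*}\ln\varpi .
$$

So $\operatorname{artanh}|\varrho|$ changes by at most half the variation of $\ln\varpi$. The same is true when $\varpi$ is changed to $k\omega$ in the definition of $\varrho$ at $r=1$. Because $V$ has a single peak, the total variation is $-\ln(1-z)$. Hence, at the shell,

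$$
\rho^\uparrow:=\frac{sZ^\uparrow+Z^{\uparrow\prime}}{sZ^\uparrow-Z^{\uparrow\prime}}\quad\text{satisfies}\quad|\rho^\uparrow|\le\frac z{2-z}.\tag{A2}
$$

One iteration of the integral equation for $Z^\uparrow$, followed by an integration by parts, gives

$$
Z^\uparrow(1)=1+\frac1{2ks}\int_{r\ge1}V\,dr_*+\mathcal O(\omega^{-2})=1+\frac\Phi s+\mathcal O(\omega^{-2}).\tag{A3}
$$

Here the integral equals $M^{-1}\int_0^MU\,dx=2k\Phi$.

## Appendix B: Proof of Eqs. (13) and (14)

Eq. (11) and the outgoing condition impose three linear conditions on $\xi,c,B,X$, so a non-zero solution exists. Its incident amplitude cannot vanish. If it did, Eq. (12) would give $Z=y=0$ on both sides, and continuity of $X$ would give $\theta\xi=0$. The jumps of Eq. (9) would then give $B=-\frac32(k_++k_-)\xi$ and $(3P+1)\xi=0$, so all four variables would vanish.

Define the ingoing and outgoing combinations $I=(sZ+Z')/2$ and $L=(sZ-Z')/2$, and let

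$$
X_1=X+s\xi,\qquad d=sB+\lambda\xi,\qquad j=k-2\hat\mu(k-g).
$$

Then $[j]=J$, and Eqs. (4), (9) and (11) give

$$
\begin{gathered}
I=X_1+j\xi+\delta,\qquad\delta:=\frac{sc-kd}D+(g-\beta)e,\\
L=2s(\xi+e)-I,\qquad sd=\lambda X_1-\gamma B-Ac .
\end{gathered}\tag{B1}
$$

Outside the shell $I_+=\rho_+^\uparrow L_+$, so Eq. (A2) gives

$$
|I_+|\le\frac{z\,\omega}{1-z}\,|\xi+e_+|.\tag{B2}
$$

*General estimate.* All background coefficients are bounded by Eq. (2). We may assume that $m/\omega^2$ is less than a small constant depending on $\ell$, since otherwise Eq. (13) follows from $|R|,|T|\le1$. Eqs. (11), (B1) and (B2) give

$$
\begin{aligned}
|B|&\le(|d|+\lambda|\xi|)/\omega,&|c|&\le C(|B|+m|\xi|)/\omega^2,\\
|X_1|&\le C(m|\xi|+\omega|c|+|d|+|B|),&\omega|d|&\le C(|X_1|+|B|+m|c|).
\end{aligned}
$$

Together these imply $\omega|d|\le C(m|\xi|+|d|)$. So $\xi\ne0$, and we normalize $\xi=1$. Then

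$$
d,\ \delta=\mathcal O(m/\omega),\qquad c=\mathcal O(m/\omega^2),\qquad e=\beta/s+\mathcal O(m/\omega^2),\qquad I_+=\mathcal O(1/\omega).
$$

At fixed $c,B,d$, the quantities $\delta$ and $e-\beta/s$ are smooth functions of $k$, and their derivatives obey the same estimates. Their jumps therefore carry an extra factor $\epsilon$. We obtain

$$
\begin{gathered}
I_-=-J+\mathcal O\Big(\frac{1+\epsilon m}\omega\Big),\qquad L_-=2s+J+\mathcal O\Big(1+\frac m\omega\Big),\\
[L]=2[\beta]-J+\mathcal O\Big(\frac{\epsilon m}\omega\Big).
\end{gathered}
$$

Passivity gives $|2s+J|\ge\max(2\omega,|J|)$, and Eq. (2) gives $|J|\le9\epsilon m$. Hence

$$
\rho:=\frac{I_-}{L_-}=-\frac J{2s+J}+\mathcal O\Big(\frac m{\omega^2}\Big),\qquad\frac{L_+}{L_-}=\frac{2s+2[\beta]}{2s+J}+\mathcal O\Big(\frac m{\omega^2}\Big).
$$

When $m\le\omega$, the errors are $\mathcal O((1+\epsilon m)/\omega^2)$.

Let $L^\uparrow$ be the value of $L$ for $Z^\uparrow$, and put $R'=-R\,\overline{L_-^\uparrow}/L_-^\uparrow$. The definitions of $R$ and $T$ give

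$$
R'=\frac{\rho-\rho_-^\uparrow}{1-\overline{\rho_-^\uparrow}\,\rho},\qquad
T=\frac{L_+}{L_-}\,\frac{L_-^\uparrow}{L_+^\uparrow}\Big(1+\overline{\rho_-^\uparrow}R'\Big).\tag{B3}
$$

By Appendix A, $\rho^\uparrow=\mathcal O(\omega^{-2})$ and $L^\uparrow=s(1+\Phi/s+\mathcal O(\omega^{-2}))$. Eq. (13) follows.

*Explicit constants.* Let $\lambda=2$, $m=1$ and $\omega\ge100$. From Eq. (2),

$$
\begin{gathered}
D\ge2,\quad w\le3,\quad|\theta|\le3,\quad|\gamma|\le7,\quad|A|\le17,\\
|\Omega^2|\le16,\quad|j|\le4.6,\quad|g-\beta|\le2.4,\quad|J|\le7.2 .
\end{gathered}
$$

With $\xi=1$, the inequalities above become

$$
\begin{aligned}
|B|&\le(2+|d|)/\omega,&|c|&\le(18+9|B|)/(\omega^2-16),\\
|e|&\le(|B|+|c|)/2,&|\delta|&\le(\omega|c|+|d|)/2+2.4|e|,\\
|I_+|&\le24.2(1+|e_+|)/\omega,&|X_1|&\le4.6+|\delta_+|+|I_+|,
\end{aligned}
$$

and $\omega|d|\le2|X_1|+7|B|+17|c|$. Successive substitution gives $\omega|d|\le10.1+1.2|d|$. Therefore

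$$
|d|\le\frac{10.3}\omega,\quad|B|\le\frac{2.11}\omega,\quad|c|\le\frac{18.3}{\omega^2},\quad|e|\le\frac{1.15}\omega,\quad|\delta|\le\frac{17.1}\omega,\quad|I_+|\le\frac{24.5}\omega .
$$

It follows that $|I_-+J|\le58.7/\omega$ and $|L_--2s-J|\le2.9$, so

$$
\Big|\rho+\frac J{2s+J}\Big|\le\frac{58.7/\omega+2.9\times3.6/\omega}{2\omega-2.9}\le\frac{36}{\omega^2}.
$$

Finally, Eq. (B3) gives $|R|\le|\rho|+|\rho_-^\uparrow|$, and Eqs. (A1) and (A2) give $|\rho^\uparrow_-|\le12.1/\omega^2$. This proves Eq. (14).

## References

1. N.T. Bishop, P.J. van der Walt, M. Naidoo, Gen. Relativ. Gravit. **52**, 92 (2020), arXiv:1912.08289
2. M. Naidoo, N.T. Bishop, P.J. van der Walt, Gen. Relativ. Gravit. **53**, 77 (2021), arXiv:2102.00060
3. J. Abedi, H. Dykaar, N. Afshordi, Phys. Rev. D **96**, 082004 (2017)
4. J. Abedi, N. Afshordi, JCAP **11**, 010 (2019)
5. J. Westerweck et al., Phys. Rev. D **97**, 124037 (2018)
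6. V. Cardoso, E. Franzin, P. Pani, Phys. Rev. Lett. **116**, 171101 (2016)
7. E. Barausse, V. Cardoso, P. Pani, Phys. Rev. D **89**, 104059 (2014)
8. R.A. Konoplya, Z. Stuchlík, A. Zhidenko, Phys. Rev. D **99**, 024007 (2019)
9. P. Pani, E. Berti, V. Cardoso, Y. Chen, R. Norte, Phys. Rev. D **80**, 124047 (2009)
10. A. Laeuger et al., arXiv:2506.00367
11. H.-W. Hu, C. Lan, Z.-K. Guo, arXiv:2610.03798
12. J. Tang, H. Zhang, arXiv:2612.40304
13. W.H. Press, Gen. Relativ. Gravit. **11**, 105 (1979)
14. V. Boyanov, V. Cardoso, K.D. Kokkotas, J. Redondo-Yuste, arXiv:2411.16861
15. V. Kakkat et al., arXiv:2605.14956
16. M. Mohsenvand, arXiv:2612.16383, Sec. 3.4
17. W. Israel, Nuovo Cim. B **44**, 1 (1966)
18. F.J. Zerilli, Phys. Rev. Lett. **24**, 737 (1970)
19. K. Martel, E. Poisson, Phys. Rev. D **71**, 104003 (2005)
20. L.H. Loomis, Bull. Amer. Math. Soc. **52**, 1082 (1946)
21. M. Afzelius, C. Simon, H. de Riedmatten, N. Gisin, Phys. Rev. A **79**, 052329 (2009)
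22. V. Cardoso, V.F. Foit, M. Kleban, JCAP **08**, 006 (2019)
23. T. Pitre, B. Schneider, E. Poisson, arXiv:2604.05980
24. M. Visser, Phys. Rev. A **59**, 427 (1999)
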